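\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\g}{\,|\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\clusters}{\boldsymbol{\kappa}}
\newcommand{\sizes}{\boldsymbol{\mu}}
\newcommand{\base}{\boldsymbol{\nu}}
\newcommand{\NB}{\textrm{NegBin}}

\title{Exact Conditions for Microclustering in\\ Hierarchical Kolchin Partition Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolchin partition models generate a partition by drawing the number of clusters and then the size of each cluster. They were proposed for applications, such as entity resolution, in which the largest cluster should hold a vanishing fraction of the $n$ data points. In the two standard models, NBNB and NBD, the cluster-size distribution is itself random. However, existing proofs of this microclustering property hold that distribution fixed. We define a tail condition, steepness, and show that it is necessary and sufficient for microclustering in the NBNB model, under every prior on the parameter $p$, and in the NBD model, for every eventually nonincreasing base measure. With its usual beta prior, the NBNB model does not exhibit the property: its number of clusters stays bounded in probability. With its usual geometric base measure, the NBD model does exhibit it, but almost all data points fall into clusters of a single size, of order $\sqrt n$. We also find the growth rate for general base measures, show that the criterion is false without some regularity, and treat other priors on the number of clusters.
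\end{abstract}

\section{Introduction}

In entity resolution, a cluster consists of the records that describe one entity, so no cluster should contain a substantial fraction of a large data set. This requirement is known as the microclustering property~\cite{miller15}. Zanella et al.~\cite{zanella16} proposed two models to meet it, the negative binomial--negative binomial (NBNB) model and the negative binomial--Dirichlet (NBD) model, and reported simulations suggesting that both succeed. They proved the property for a variant of the NBNB model in which all parameters are fixed and clusters may be empty. Betancourt et al.~\cite{betancourt22} listed the asymptotic behavior of the two models as unresolved. They introduced a related class of models and proved the property for every fixed size distribution with a finite mean. Much finer results are available in the theory of Gibbs partitions~\cite{gourdon98,stufler22,baeriswyl26}, again for a fixed size distribution. Other work obtains microclustering by giving up exchangeability~\cite{dibenedetto21}, bounding the cluster sizes~\cite{sosa20}, or scaling a parameter with the size of the data set~\cite{beraha25}. None of these results covers the NBNB and NBD models as they were defined, with a prior on the size distribution.

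We give necessary and sufficient conditions for both models. We define the relevant tail condition in section~\ref{sec:property} and state our results in section~\ref{sec:models}. The theorem of~\cite{zanella16} is a special case of theorem~\ref{thm:nbnb}, in which both priors are point masses. In section~\ref{sec:examples}, we work through the standard choices of prior. The proofs are in the appendices.

\section{The Microclustering Property and Steep Tails}
\label{sec:property}

A hierarchical Kolchin partition (KP) model consists of a distribution $\clusters$ over $\N=\{1,2,\ldots\}$ and a random size distribution $\sizes$. One draws $K$ independently of $\sizes$, with
\begin{equation}
K\sim\clusters \quad\textrm{and}\quad N_1,\ldots,N_K \g K,\sizes \stackrel{\textrm{iid}}{\sim}\sizes ,
\label{eq:kp}
\end{equation}
and assigns $N=\sum_{k=1}^K N_k$ data points to clusters of these sizes uniformly at random. We write
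\[
M=\max_k N_k,\qquad f(n)=P(N=n),\qquad P_n=P(\,\cdot \g N=n).
\]
The model exhibits the microclustering property if $P_n(M\geq\epsilon n)\to0$ for every $\epsilon>0$, as $n\to\infty$ through the values with $f(n)>0$.

Conditioning on $N$ acts on $\sizes$ as well as on the partition. This is the joint distribution targeted by the samplers in~\cite{zanella16}, and it is the reason that results for a fixed $\sizes$ do not carry over. The prior is reweighted by $P(N=n\g\sizes)$, which typically decays exponentially at a rate that depends on $\sizes$. As $n$ grows, the weight can therefore escape to more and more extreme size distributions.

Informally, a large total arises either from a large scale $X$ for the cluster sizes or from a large number of clusters. Lowering the scale from $x$ to $y$ requires $x/y$ times as many clusters, and a negative binomial $\clusters$ charges a cost that is exponential in $x/y$. The same competition appears in classical work on the tails of products~\cite{breiman65,arendarczyk11}. The following condition says that the exchange is eventually worthwhile, however high its price.

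Let $X\geq1$ be a random variable with tail $G(x)=P(X\geq x)$, and let $\sigma>0$. We call $X$ \emph{$\sigma$-steep} if, for every $A>0$ and all sufficiently large $x$,
\begin{equation}
G(y)\geq e^{A(x/y)^{\sigma}}\,G(x)\quad\textrm{for some } y\in[1,x].
\label{eq:steep}
\end{equation}
When $\sigma=1$, we simply call $X$ \emph{steep}. If $X$ is bounded, or if $G(x/2)/G(x)\to\infty$, then $X$ is $\sigma$-steep for every $\sigma$. If $G$ is regularly varying, then $G(y)/G(x)$ is bounded by a polynomial in $x/y$, so $X$ is not $\sigma$-steep for any $\sigma$.

\section{Microclustering in Hierarchical Kolchin Partition Models}
\label{sec:models}

In sections~\ref{sec:nbnb} and~\ref{sec:nbd}, we take $\clusters=\NB(a,q)$ for fixed $a>0$ and $q\in(0,1)$. That is, $\kappa_k\propto (a)_k\,q^k/k!$, where $(a)_k=a(a+1)\cdots(a+k-1)$. We truncate $\clusters$ to $\N$, which has no effect on $P_n$, and we write $\gamma=\log(1/q)$.

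\subsection{The NBNB Model}
\label{sec:nbnb}

The NBNB model takes $\sizes=\NB(r,p)$, so that $\mu_m\propto(r)_m\,p^m/m!$ for $m\in\N$, and places independent priors on $r$ and $p$. Our results also hold for the untruncated variant, in which $m=0$ is allowed and $K$ counts the empty clusters too.

\begin{theorem}
\label{thm:nbnb}
Let $p$ have any prior on $(0,1)$. Let $r$ be fixed, in which case set $\sigma=1$, or have a gamma prior, in which case set $\sigma=1/2$. The NBNB model exhibits the microclustering property if and only if $X=1/(1-p)$ is $\sigma$-steep.
\end{theorem}

In~\cite{zanella16}, $r$ has a gamma prior and $p$ has a beta prior. Then $X$ has a power-law tail, so the property fails for every fixed choice of hyperparameters. We can identify the limit.

\begin{theorem}
\label{thm:beta}
Let $p\sim\textrm{Beta}(u,v)$, and let the prior $\pi$ on $r$ be a point mass or a gamma distribution. Under $P_n$, the distribution of $(K,r)$ converges in total variation to the probability distribution proportional to
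\[
\kappa_k\,\frac{\Gamma(kr+v)}{\Gamma(kr)}\,\pi(\mathrm{d}r).
\]
Given $K$ and $r$, the vector $(N_1,\ldots,N_K)/n$ converges in distribution to $\textrm{Dir}(r,\ldots,r)$.
\end{theorem}

For large $n$, the model therefore behaves like a mixture of finite mixtures~\cite{miller18}, in which every cluster grows linearly. The NBNB simulations in~\cite{zanella16} held $r$ and $p$ fixed, so they do not show this effect.

\subsection{The NBD Model}
\label{sec:nbd}

The NBD model draws $\sizes$ from a Dirichlet process with concentration $\alpha>0$ and base measure $\base=(\nu_1,\nu_2,\ldots)$. We call a distribution $\base$ over $\N$ \emph{regular} if there are constants $D$ and $m_0$ such that
\[
\nu_{m'}\leq D\,\nu_m\quad\textrm{whenever } m'\geq m\geq m_0 .
\]
Every eventually nonincreasing distribution is regular.

\begin{theorem}
\label{thm:nbd}
Consider the NBD model with any $a$, $q$, and $\alpha$, and let $X\sim\base$.
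\begin{enumerate}
\item[(a)] If $\base$ is regular, then the model exhibits the microclustering property if and only if $X$ is steep.
\item[(b)] For an arbitrary $\base$, $X$ is steep if and only if $M/N\to0$ in probability under $P(\,\cdot\g N\geq n)$. In particular, steepness is necessary for the microclustering property. A sufficient condition for the property is that $\E[e^{cX}]<\infty$ for some $c>0$.
\item[(c)] There are two steep base measures, whose tails have a ratio tending to one, such that the model exhibits the microclustering property for the first, while $\limsup_n P_n(M=n)=1$ for the second.
\end{enumerate}
\end{theorem}

By part (c), the regularity assumption cannot be removed from part (a), and no condition on the asymptotic form of the tail can decide the question for all base measures.

Whenever part (a) gives microclustering, we can also locate $M$. If $\base$ has finite support, then $M$ is bounded. Otherwise, for $t>0$, we define
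\[
m(t)=\textrm{the largest maximizer of } \nu_m\,e^{-t/m} \textrm{ over } m\in\N .
\]

\begin{theorem}
\label{thm:rate}
Let $\base$ be regular and steep, with infinite support. Then $m(t)\to\infty$ and $m(t)/t\to0$ as $t\to\infty$. Under $P_n$, $KM/n\to1$ in probability and, for every $\epsilon\in(0,1)$,
\[
P_n\Big((1-\epsilon)\,m\big((1-\epsilon)\gamma n\big)\leq M\leq(1+\epsilon)\,m\big((1+\epsilon)\gamma n\big)\Big)\to1 .
\]
\end{theorem}

Thus the size of the largest cluster is asymptotic to the mean cluster size, and both diverge. For the usual base measures, the sizes agree exactly.

\begin{corollary}
\label{cor:rv}
Let $\base$ be regular, and let $\phi(m)=\log(1/\nu_m)$ be regularly varying with index $\beta>0$. Choose integers $m_n$ with $\beta\,m_n\,\phi(m_n)/(\gamma n)\to1$. Under $P_n$, the ratio $M/m_n$ and the fraction of data points in clusters of size exactly $M$ both tend to one in probability.
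\end{corollary}

\subsection{Other Priors on the Number of Clusters}

A heavier tail for $K$ lowers the cost of adding clusters, and can restore microclustering when $X$ is not steep.

\begin{theorem}
\label{thm:general}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\clusters$ be any distribution over $\N$, and let $\sizes=\NB(r,p)$ with $r$ fixed and $p\sim\textrm{Beta}(u,v)$. The model exhibits the microclustering property if and only if $\E[K^v]=\infty$.
\item[(b)] Let $\sizes$ be drawn from a Dirichlet process with base measure $\base$, and let $X\sim\base$ be independent of $K$. Suppose that $\clusters$ and $\base$ are regular with infinite support, and that $\E[\log X]<\infty$. The model exhibits the microclustering property if and only if, for every $A>0$,
\begin{equation}
\frac{P(KX\geq Ax,\ K\leq x,\ X\leq x)}{x\,\nu_x}\to\infty\quad\textrm{as } x\to\infty \textrm{ in } \N.
\label{eq:general}
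\end{equation}
If $\nu_m\propto m^{-1-\beta}$ with $\beta>0$, this condition is equivalent to $\E[K^\beta]=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Application to Entity Resolution}

Our theorems keep $\clusters$ fixed, as does the theorem in~\cite{zanella16}. The entity-resolution experiments in that paper instead give $K$ a mean and standard deviation of $n/2$. Matching the untruncated moments yields $q=1-2/n$ and $a=1/q$, so $\kappa_k/\kappa_1$ is bounded above and below, uniformly in $k\leq n$ and large $n$. Up to a bounded factor, $P_n$ is then the distribution obtained by conditioning an infinite sequence $N_1,N_2,\ldots$ on the event $E_n$ that one of its partial sums equals $n$.

If $\sizes$ has a finite mean and $\mu_1>0$, then $P(E_n\g\sizes)$ has a positive limit by the renewal theorem, and $P(M\geq\epsilon n\g E_n,\sizes)\to0$ by~\cite[theorem 3]{betancourt22}. By dominated convergence, both models therefore exhibit the microclustering property with the settings used in those experiments. Theorem~\ref{thm:beta} shows that, for the NBNB model, this dependence of the hyperparameters on $n$ is essential.

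\section{Examples}
\label{sec:examples}

\textbf{NBNB:} If $p$ is fixed or bounded away from one, or if $p/(1-p)$ is gamma or log-normal, then theorem~\ref{thm:nbnb} gives microclustering. The failure under a beta prior can be checked by hand when $r=1$ and $p\sim\textrm{Beta}(2,2)$. In that case, for $k\leq n$,
\[
P(N=n\g K=k)=6\binom{n-1}{k-1}\int_0^1p^{n-k+1}(1-p)^{k+1}\,\mathrm{d}p=\frac{6\,k\,(k+1)\,(n-k+1)}{n\,(n+1)\,(n+2)\,(n+3)},
\]
so the limit of $P_n(K=k)$ is proportional to $k\,(k+1)\,\kappa_k$.

\medskip\noindent
\textbf{NBD:} Table~\ref{tab:rates} lists several base measures. The first three rows follow from corollary~\ref{cor:rv}, the fourth from theorem~\ref{thm:rate}, and the last from theorem~\ref{thm:nbd}. None of the entries depends on $a$ or $\alpha$. The NBD simulations in~\cite{zanella16} use $q=1/2$ and $\nu_m=2^{-m}$. For these values, $M/\sqrt n$ and $K/\sqrt n$ both tend to one.

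\begin{table}[ht]
\caption{The asymptotic size of the largest cluster in the NBD model, where $\gamma=\log(1/q)$.}
\label{tab:rates}
\medskip
\centering
\begin{tabular}{lcc}
\toprule
Base Measure & Microclustering & Largest Cluster\\
\midrule
Poisson, truncated to $\N$ & yes & $\sqrt{2\gamma n/\log n}$\\
$\NB(r,e^{-\lambda})$, including geometric & yes & $\sqrt{\gamma n/\lambda}$\\
$\nu_m\propto\exp(-\lambda m^\beta)$ & yes & $\left(\gamma n/(\beta\lambda)\right)^{1/(1+\beta)}$\\
$\nu_m\propto\exp(-\lambda(\log m)^2)$ & yes & $\gamma n/(2\lambda\log n)$\\
$\nu_m\propto m^{-1-\beta}$ & no & not $o_p(n)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Summary}

A prior on the size distribution changes the large-sample behavior of a KP model, because conditioning on the number of data points can push that prior far into its tail. We showed that steepness of this tail decides whether the NBNB and NBD models exhibit the microclustering property. With the standard priors and fixed hyperparameters, the NBNB model does not, while the NBD model does, with clusters of a common size of order $\sqrt n$. Neither behavior suits entity resolution, so we recommend letting $q$ depend on $n$. Our characterization of the NBD model leaves out steep base measures that are irregular and have no exponential moment. For these, the answer can depend on the exact locations of the atoms.

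\appendix

\section{Necessity of Steepness}

In this appendix, we prove a lemma that gives necessity for both models. Throughout the appendices, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model and on quantities that we have fixed, but not on $n$. We write $\E[Z;\mathcal{E}]$ for the expectation of $Z$ restricted to an event $\mathcal{E}$. Between sequences, $\sim$ means that the ratio tends to one.

Because $P(\,\cdot\g N\geq t)$ is a mixture of the $P_n$ with $n\geq t$, the microclustering property implies that
\begin{equation}
P(M\geq\epsilon N\g N\geq t)\to0\quad\textrm{as } t\to\infty,\textrm{ for every }\epsilon>0 .
\label{eq:weak}
\end{equation}

\begin{lemma}
\label{lem:necessity}
Let $X\geq1$ have tail $G$. Suppose that a positive random variable $Y$, defined jointly with $K$, satisfies the following conditions:
\begin{enumerate}
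\item[(i)] $\E[K\exp(c_0Y^\sigma)]<\infty$ for some $c_0>0$;
\item[(ii)] $P(N\geq t,K>k)\leq\E[K\,G(t/Y);K>k]$ for all $t>0$ and $k\in\N$;
\item[(iii)] for each $J\in\N$, there is $c_J>0$ such that $P(N\geq Jx)\geq c_J\,G(x)$ for all large $x$.
\end{enumerate}
Then equation~\ref{eq:weak} implies that $X$ is $\sigma$-steep.
\end{lemma}

\begin{proof}
If $X$ is not $\sigma$-steep, then there are $A>0$ and $x_i\to\infty$ such that $G(y)<e^{A(x_i/y)^\sigma}G(x_i)$ for all $y\in[1,x_i]$. In particular, $G(x_i)>0$. The inequality extends to all $y>0$, because $G$ is nonincreasing and equals one on $(0,1]$. Fix $J$ with $AJ^{-\sigma}\leq c_0$. Taking $y=Jx_i/Y$ and using (ii) and (iii), we obtain, for all large $i$,
\[
P(K>k\g N\geq Jx_i)\leq c_J^{-1}\,\E[K\exp(c_0Y^\sigma);K>k].
\]
By (i), we can fix $k$ so that the right side is at most $1/2$. Since $M\geq N/K$, equation~\ref{eq:weak} fails for $\epsilon=1/k$.
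\end{proof}

\section{Proofs for the NBNB Model}

In this appendix, we prove theorems~\ref{thm:nbnb} and~\ref{thm:beta}. Let $X=1/(1-p)$. Set $\tau=1$ if $\sizes$ is truncated and $\tau=0$ otherwise, and define $F(z)=(1-z)^{-r}-\tau$. If $Z_{n,k}=[z^n]F(z)^k$ denotes the coefficient of $z^n$ in $F(z)^k$, then
\begin{equation}
P(N=n\g K=k,r,p)=p^n\,F(p)^{-k}\,Z_{n,k}\quad\textrm{and}\quad Z_{n,k}\sim\frac{n^{kr-1}}{\Gamma(kr)} .
\label{eq:Z}
\end{equation}
The second relation holds as $n\to\infty$ for fixed $k$ and $r$, by the binomial expansion of $F^k$. We also note that $F(p)\leq X^r$.

Let $\rho=\lceil r\rceil+1$. We define $Y$ by letting $Y-K$ have the $\textrm{Gam}(K\rho,1)$ distribution given $(K,r,p)$. Thus $(K,r,Y)$ is independent of $X$. We need three estimates.

\begin{lemma}
\label{lem:upper}
For all $t>0$ and $n\in\N$,
\begin{align*}
P(N\geq t\g K,r,p)&\leq P(XY\geq t\g K,r,p),\\
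P(N=n\g K,r,p)&\leq\frac{2e\,(1+r)\,K^2}{n}\,P(XY\geq n/2\g K,r,p).
\end{align*}
\end{lemma}

\begin{lemma}
\label{lem:lower}
Fix $p_0\in(0,1)$. There are $c$ and $C$ such that, whenever $p\geq p_0$ and $X\leq n$,
\[
P(N=n\g p)\geq\frac{c}{n}\exp\left(-C\,(n/X)^\sigma\right).
\]
\end{lemma}

\begin{lemma}
\label{lem:pair}
$\displaystyle\E\left[(M/n)^2\g N=n,K,r,p\right]\leq\frac1n+\frac{r+1}{Kr+1}$.
\end{lemma}

We deduce the theorems from these lemmas first, and prove the lemmas afterward.

\begin{proof}[Proof of theorem~\ref{thm:nbnb}]
For necessity, we check the conditions of lemma~\ref{lem:necessity}. For $c\in(0,1)$,
\begin{equation}
\E[e^{cY}\g K,r]=e^{cK}(1-c)^{-K\rho}\quad\textrm{and}\quad\E[e^{cY/K}\g K,r]\leq e^c(1-c)^{-\rho}.
\label{eq:mgf}
\end{equation}
The variables $K$ and $r$ are independent and have exponential moments. Hence the first relation gives (i) for fixed $r$. The second, together with $2\sqrt Y\leq K+Y/K$, gives (i) under a gamma prior. Lemma~\ref{lem:upper} gives (ii). Finally, for each $r$, $N_1/X$ converges in distribution to $\textrm{Gam}(r,1)$ as $p\to1$. Therefore $\liminf_{p\to1}P(N\geq JX\g p)>0$, which gives (iii).

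For sufficiency, suppose that $X$ is $\sigma$-steep. We first show that
\begin{equation}
P_n(X\geq\delta n)\to0\quad\textrm{for every }\delta\in(0,1).
\label{eq:scale}
\end{equation}
We may assume that $X$ is unbounded. By lemma~\ref{lem:upper}, $P(N=n,X\geq\delta n)\leq C\,G(\delta n)/n$. Take $A$ with $G(2)\,e^A\geq2$. For large $n$, let $y$ satisfy equation~\ref{eq:steep} with $x=\delta n$, and put $y'=\max(y,2)$. Then $G(y')\geq G(2)\,G(y)\geq2\,G(\delta n)$, so
\[
P(y'\leq X<\delta n)\geq\tfrac12\,G(y')\geq\tfrac12\,G(2)\,e^{A(\delta n/y)^\sigma}G(\delta n).
\]
Lemma~\ref{lem:lower} with $p_0=1/2$ now gives
\[
f(n)\geq\frac cn\,\exp\left((A\delta^\sigma-C)\,(n/y)^\sigma\right)G(\delta n),
\]
where $c$ and $C$ do not depend on $A$. Since $n/y\geq1$ and $A$ can be arbitrarily large, equation~\ref{eq:scale} follows.

Suppose that $r$ is fixed. As in~\cite[lemma 1]{zanella16}, we compare consecutive values of $K$. By equation~\ref{eq:Z}, for fixed $k$ and all $n>k$,
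\[
\frac{P(K=k,N=n\g p)}{P(K=k+1,N=n\g p)}=\frac{\kappa_k}{\kappa_{k+1}}\,F(p)\,\frac{Z_{n,k}}{Z_{n,k+1}}\leq C_k\,(X/n)^r .
\]
Thus $P_n(K=k)\leq C_k\,\delta^r+P_n(X\geq\delta n)$. It follows that $K\to\infty$ in probability under $P_n$, and lemma~\ref{lem:pair} gives the microclustering property.

Suppose now that $r$ has a gamma prior. Fix $R$ and let $\mathcal{E}=\{\min(K,r)\leq R\}$. By lemma~\ref{lem:pair}, it suffices to show that $P_n(\mathcal{E})\to0$. On $\mathcal{E}$, we have $K\rho\leq(R+2)(K+r+2)$. Equation~\ref{eq:mgf} therefore gives $\E[(1+r)K^2e^{cY};\mathcal{E}]<\infty$ for small $c$. By lemma~\ref{lem:upper} and Markov's inequality,
\begin{equation}
P(N=n,\mathcal{E}\g p)\leq\frac Cn\,e^{-cn/X}.
\label{eq:event}
\end{equation}
Choose $p_0\in(0,1)$ with $P(p\geq p_0)>0$. Lemma~\ref{lem:lower} gives $f(n)\geq e^{-C\sqrt n}$ for large $n$, so equation~\ref{eq:event} implies $P_n(\mathcal{E},p<p_0)\to0$. Dividing equation~\ref{eq:event} by the bound in lemma~\ref{lem:lower} gives
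\[
P_n(\mathcal{E},\,p\geq p_0,\,X<\delta n)\leq C\sup_{\xi\geq1/\delta}e^{C\sqrt\xi-c\xi},
\]
which tends to zero with $\delta$. Together with equation~\ref{eq:scale}, these bounds show that $P_n(\mathcal{E})\to0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:beta}]
Fix $k$ and $r$. The function $\psi(p)=p/(1-\tau(1-p)^r)$ is bounded on $(0,1)$ and tends to one as $p\to1$. By equation~\ref{eq:Z},
\[
P(N=n\g K=k,r)=\frac{Z_{n,k}}{B(u,v)}\int_0^1p^{n+u-k-1}\,(1-p)^{kr+v-1}\,\psi(p)^k\,\mathrm{d}p .
\]
The integral is asymptotic to $B(n+u-k,kr+v)\sim\Gamma(kr+v)\,n^{-kr-v}$. Therefore,
\begin{equation}
n^{v+1}\,P(N=n\g K=k,r)\to\frac{\Gamma(kr+v)}{\Gamma(kr)\,B(u,v)} .
\label{eq:pointwise}
\end{equation}
Because $G(x)\leq Cx^{-v}$ for all $x>0$, lemma~\ref{lem:upper} bounds $n^{v+1}P(N=n\g K,r)$ by the integrable variable $C(1+r)K^2\,\E[Y^v\g K,r]$. By dominated convergence, equation~\ref{eq:pointwise} holds in $L^1(\clusters\otimes\pi)$. Normalizing gives the convergence in total variation.

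Given $K$, $r$, and $N=n$, the untruncated sizes have the symmetric Dirichlet--multinomial distribution with parameter $r$, so their proportions converge to $\textrm{Dir}(r,\ldots,r)$. Truncation amounts to conditioning on all sizes being positive, and this event has probability tending to one.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:upper}]
All probabilities here are conditional on $(K,r,p)$. The distribution $\sizes$ is stochastically dominated by its size-biased version, which is the distribution of one plus an untruncated $\NB(r+1,p)$ variable. That variable is in turn dominated by a sum of $\rho$ independent geometric variables. Each of these can be written as $\lfloor W/\log(1/p)\rfloor\leq XW$, where $W$ is a standard exponential variable. Since $X\geq1$, summing over the clusters gives the first bound.

For $i\geq1$, we have $\mu_{i+1}/\mu_i\leq e^{r/i}$. Hence, for $m\geq1$, we have $\mu_m\leq e\,\mu_i$ for every integer $i$ with $m-\frac{m}{2(1+r)}\leq i\leq m$. There are at least $\frac{m}{2(1+r)}$ such integers, and each is at least $m/2$, so
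\[
\mu_m\leq\frac{2e\,(1+r)}{m}\,P(N_1\geq m/2).
\]
If $N=n$, then some cluster has size at least $n/K$. By symmetry and independence,
\[
P(N=n)\leq K\!\!\sum_{n/K\leq m\leq n}\!\!\mu_m\,P(N-N_1=n-m)\leq\frac{2e\,(1+r)\,K^2}{n}\sum_{m=1}^nP(N_1\geq m/2,\,N-N_1=n-m).
\]
The events in the last sum are disjoint and imply $N\geq n/2$. The second bound now follows from the first.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:lower}]
Let $\xi=n/X\geq1$. Since $\log(1/p)\leq1/(p_0X)$,
\[
P(N=n\g K=1,r,p)\geq\frac{(r)_n}{n!}\,X^{-r}\,p^n\geq\frac cn\,\xi^r\,e^{-\xi/p_0},
\]
uniformly for $r$ in a compact subset of $(0,\infty)$. This proves the lemma for fixed $r$. Under a gamma prior, it covers $\xi\leq\xi_0$ for any constant $\xi_0$.

It remains to treat a gamma prior and large $\xi$. Let $k=\lceil\sqrt\xi\rceil$ and $s_0=\xi/p$, so that $p=n/(n+s_0)$. Consider the event that $K=k$ and that $s=kr$ lies in $[s_0,s_0+1]$. It confines $r$ to an interval of length $1/k$ inside $[\sqrt\xi/2,\,C\sqrt\xi]$, so its probability is at least $c\,e^{-C\sqrt\xi}$. It suffices to show that $P(N=n\g K,r,p)\geq c/n$ on this event.

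Without truncation, this probability is $g(s)=(s)_n\,p^n(1-p)^s/n!$. The function $g$ is log-concave and $g(s_0+1)=g(s_0)$. By Stirling's formula,
\[
g(s)\geq g(s_0)\geq c\,\sqrt{\frac{s_0}{n\,(n+s_0)}}=\frac{c\sqrt\xi}{n}\geq\frac cn .
\]
With truncation, the probability is at least $g(s)$ times the untruncated probability, given $N=n$, that no cluster is empty. A given cluster is empty with probability
\[
\frac{(s-r)_n}{(s)_n}\leq\exp\left(-\frac{rn}{s+n}\right)\leq e^{-c\sqrt\xi},
\]
where we used $s\leq Cn$. For large $\xi$, we have $k\,e^{-c\sqrt\xi}\leq1/2$, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:pair}]
The claim is trivial for $K=1$. Given $K=k\geq2$, $N=n$, $r$, and $p$, let $U$ and $V$ be the expectations of $\sum_iN_i(N_i-1)$ and $\sum_{i\neq j}N_iN_j$. Then $U+V=n(n-1)$, and
\[
U=\frac{k\,[z^{n-2}]\,F''F^{k-1}}{Z_{n,k}}\quad\textrm{and}\quad V=\frac{k\,(k-1)\,[z^{n-2}]\,(F')^2F^{k-2}}{Z_{n,k}} .
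\]
We have $F''F=\frac{r+1}{r}(F')^2-\tau F''$, and $F$ has nonnegative coefficients. Hence $U\leq\frac{r+1}{(k-1)r}V$, that is, $U\leq n(n-1)\frac{r+1}{kr+1}$. The lemma follows because $M^2\leq n+\sum_iN_i(N_i-1)$.
\end{proof}

\section{Proofs for the NBD Model}
\label{app:nbd}

In this appendix, we prove theorems~\ref{thm:nbd} and~\ref{thm:rate} and corollary~\ref{cor:rv}. We use the standard description of a sample from a Dirichlet process (see, e.g.,~\cite{pitman06}). Given $K=k$, the $k$ clusters are seated at tables according to a Chinese restaurant process with parameter $\alpha$. Each table receives an independent label from $\base$, which is the size of every cluster at that table. Equivalently, if $L_m$ is the number of clusters of size $m$ and $\sum_ml_m=k$, then
\begin{equation}
P(L_m=l_m\textrm{ for all }m)=\kappa_k\,\frac{k!}{(\alpha)_k}\prod_m\frac{(\alpha\nu_m)_{l_m}}{l_m!}\geq c\,q^k\,k^{a-\alpha}\prod_{m:\,l_m>0}\frac{\alpha\nu_m}{l_m}.
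\label{eq:allelic}
\end{equation}
We define $h(x)=\max_{m\geq x}\nu_m$ and $H(t)=\max_m\nu_m\,e^{-t/m}$. For all $x,t>0$,
\begin{equation}
h(x)\leq e^{t/x}\,H(t).
\label{eq:hH}
\end{equation}
Given the seating and all labels but one, at most one value of the remaining label yields $N=n$. A union bound over the tables therefore gives
\begin{equation}
P(N=n,M\geq x\g K=k)\leq k\,h(x).
\label{eq:onelabel}
\end{equation}

\begin{lemma}
\label{lem:fn}
Let $\base$ be regular with infinite support. For each $\delta>0$, there is $c_\delta>0$ such that $f(n)\geq c_\delta\,H((\gamma+\delta)n)$ for all large $n$.
\end{lemma}

\begin{lemma}
\label{lem:mt}
If $\base$ is regular and steep with infinite support, then $m(t)\to\infty$ and $m(t)/t\to0$.
\end{lemma}

We again postpone the proofs of the lemmas.

\begin{proof}[Proof of theorem~\ref{thm:rate}]
For $\delta\in(0,\gamma)$, we have $k^2\kappa_k\leq C_\delta\,e^{-(\gamma-\delta)k}$. By equation~\ref{eq:onelabel} and lemma~\ref{lem:fn},
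\begin{equation}
P_n(K=k,M\geq x)\leq C_\delta\,e^{-(\gamma-\delta)k}\,\frac{h(x)}{H((\gamma+\delta)n)} .
\label{eq:master}
\end{equation}

We first locate $K$. For $s>0$, let $k_s=n/m(sn)$, which tends to infinity by lemma~\ref{lem:mt}. Equation~\ref{eq:hH} with $t=sn$ and the definition of $H$ give
\[
h(n/k)\leq\nu_{m(sn)}\,e^{s(k-k_s)}\quad\textrm{and}\quad H((\gamma+\delta)n)\geq\nu_{m(sn)}\,e^{-(\gamma+\delta)k_s}.
\]
Since $M\geq n/K$, equation~\ref{eq:master} with $x=n/k$ yields
\[
P_n(K=k)\leq C_\delta\exp\big((s-\gamma)(k-k_s)+\delta\,(k+k_s)\big).
\]
Fix $\eta>0$ and let $2\delta=\epsilon\gamma\eta/(2+\eta)$. The exponent is at most $-\delta(k+k_s)$ in two cases: when $s=(1-\epsilon)\gamma$ and $k\geq(1+\eta)k_s$, and when $s=(1+\epsilon)\gamma$ and $k\leq k_s/(1+\eta)$. Summing over these values of $k$ shows that, with probability tending to one,
\begin{equation}
\frac{m((1-\epsilon)\gamma n)}{1+\eta}\leq\frac nK\leq(1+\eta)\,m((1+\epsilon)\gamma n).
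\label{eq:meansize}
\end{equation}
In particular, $K\to\infty$ in probability.

Next, we apply equation~\ref{eq:master} with $x=(1+\eta)n/k$, and equation~\ref{eq:hH} with $t=(\gamma+\delta)n$. For sufficiently small $\delta$,
\[
P_n\big(K=k,\,KM\geq(1+\eta)n\big)\leq C_\delta\exp\left(-(\gamma-\delta)k+\frac{(\gamma+\delta)k}{1+\eta}\right)\leq C\,e^{-ck}.
\]
This bound is summable in $k$ and does not depend on $n$. Since $K\to\infty$ and $KM\geq n$, it follows that $KM/n\to1$ in probability. Equation~\ref{eq:meansize} with $\eta<\epsilon$ now gives the bounds on $M$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:nbd}]
We start with part (b). Each $N_i$ has marginal distribution $\base$, so
\begin{equation}
P(N\geq t\g K)\leq K\,G(t/K)\quad\textrm{and}\quad P(M\geq x)\leq\E[K]\,G(x).
\label{eq:union}
\end{equation}
Seating all of the clusters at one table gives, for $k\in\N$ and $y\geq1$,
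\begin{equation}
P(N\geq ky)\geq\kappa_k\,\frac{\alpha\,(k-1)!}{(\alpha)_k}\,G(y)\geq e^{-Ck}\,G(y).
\label{eq:onetable}
\end{equation}
Lemma~\ref{lem:necessity} therefore applies with $Y=K$ and $\sigma=1$, so equation~\ref{eq:weak} implies steepness. Conversely, let $X$ be steep, let $\epsilon\in(0,1)$, and let $y$ satisfy equation~\ref{eq:steep} with $x=\epsilon n$. Taking $k=\lceil n/y\rceil\leq2n/y$ in equation~\ref{eq:onetable} gives
\[
P(N\geq n)\geq e^{(A\epsilon-2C)\,n/y}\,G(\epsilon n).
\]
Since $A$ is arbitrary, equation~\ref{eq:union} shows that $P(M\geq\epsilon n)/P(N\geq n)\to0$. This gives equation~\ref{eq:weak}.

Now suppose that $\E[e^{cX}]<\infty$. If the support of $\base$ is finite, then $M$ is bounded. Otherwise, let $d$ be the greatest common divisor of the support, so that $d$ divides every $n$ with $f(n)>0$. There is $s_0$ such that every multiple of $d$ that is at least $s_0$ is a sum of points of the support. Fix $b$ in the support and write $n=jb+s$ with $s_0\leq s<s_0+b$. We use $j$ clusters of size $b$, together with a fixed decomposition for each of the finitely many possible values of $s$. Equation~\ref{eq:allelic} then gives $f(n)\geq c_b\,n^{-C_b}\,q^{n/b}$. Since $b$ can be arbitrarily large, $f(n)=e^{-o(n)}$. By equation~\ref{eq:union}, $P(M\geq\epsilon n)$ decays exponentially, so the microclustering property holds.

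In part (a), necessity follows from part (b). Sufficiency is trivial if the support is finite, and follows from theorem~\ref{thm:rate} otherwise.

For part (c), let $g(x)=\exp(-(\log x)^{3/2})$ for $x\geq1$, and let $g(x)=1$ for $x<1$. The first base measure is $\nu_m=g(m)-g(m+1)$. It is eventually nonincreasing, its tail is asymptotic to $g$, and $g(x/2)/g(x)\to\infty$. By part (a), it yields microclustering.

The second base measure puts mass $w_i=g(i^3)-g((i+1)^3)$ on a single integer $x_i\in[i^3,(i+1)^3)$, for each $i\in\N$. The quantity $\log\left(g(i^3)/g((i+1)^3)\right)$ has order $\sqrt{\log i}/i$. Hence $w_i\geq g(i^3)/i$ for large $i$ and, however the $x_i$ are chosen, the tail satisfies $G\sim g$ and $G\leq Cg$. In particular, this base measure is steep. By the mean value theorem, $g(x/k)\leq k^{(3/2)\sqrt{\log x}}g(x)$ for $x,k\geq1$. Also, $\E[K^s]\leq(Cs)^s$ for $s\geq1$. Equation~\ref{eq:union} thus gives
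\[
P(N\geq x)\leq C\,g(x)\,\E\big[K^{1+(3/2)\sqrt{\log x}}\big]=g(x)\,x^{o(1)} .
\]
By the identity in equation~\ref{eq:allelic}, $P(N=n,M<i^3)$ depends on the base measure only through $x_1,\ldots,x_{i-1}$. We can therefore set $x_1=1$ and choose each subsequent $x_i$ to minimize this probability over $n\in[i^3,(i+1)^3)$. There are more than $i^2$ candidates, so
\[
P(N=x_i,M<i^3)\leq\frac{P(N\geq i^3)}{i^2}\leq g(i^3)\,i^{-2+o(1)}=o(w_i).
\]
If $N=x_i$ and $M\geq i^3$, then there is a single cluster. This event has probability $\kappa_1w_i$, so $P_{x_i}(M=x_i)\to1$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:rv}]
Write $\phi(x)=\phi(\lceil x\rceil)$ for real $x$. We use three standard facts about regular variation with a positive index~\cite[section 1.5]{bingham87}. First, $\phi(wx)/\phi(x)\to w^\beta$ locally uniformly in $w>0$. Second, $\inf_{m\geq x}\phi(m)\sim\phi(x)$. Third, the relation $\beta x\,\phi(x)\sim t$ has an asymptotically unique solution $x=x(t)$, which is regularly varying.

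For each $\epsilon\in(0,1)$, we have $\nu_{\lceil x\rceil}\leq G(x)\leq h(x)^{1-\epsilon}\sum_m\nu_m^\epsilon$, and the sum is finite. Hence $\log G(x)\sim-\phi(x)$, so $G(x/2)/G(x)\to\infty$ and $\base$ is steep. With $m=w\,x(t)$,
\[
\frac{\phi(m)+t/m}{\phi(x(t))}\to w^\beta+\frac\beta w
\]
locally uniformly in $w$. The limit has its unique minimum, $1+\beta$, at $w=1$. Outside a suitable compact set of values of $w$, the left side exceeds $2+\beta$ for all large $t$. Thus $m(t)\sim x(t)$, and theorem~\ref{thm:rate} gives $M/m_n\to1$ and $Km_n/n\to1$ in probability.

Let $\mathcal{E}$ be the event that some cluster has size in $[m_n/2,M)$. On $\mathcal{E}\cap\{N=n,K=k\}$, one table has a label of at least $n/k$ and another has a label of at least $m_n/2$. The argument for equation~\ref{eq:onelabel} gives $P(N=n,\mathcal{E}\g K=k)\leq k^2\,h(n/k)\,G(m_n/2)$. By equation~\ref{eq:hH} and lemma~\ref{lem:fn},
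\[
P_n(\mathcal{E},K=k)\leq C_\delta\,e^{2\delta k}\,G(m_n/2).
\]
With probability tending to one, $K\leq2n/m_n\leq C\phi(m_n)$, while $\log G(m_n/2)\sim-2^{-\beta}\phi(m_n)$. Taking $\delta$ small and summing over $k\leq C\phi(m_n)$ shows that $P_n(\mathcal{E})\to0$. Outside $\mathcal{E}$, the $K-L_M$ clusters whose size is not $M$ are all smaller than $m_n/2$, so
\[
(K-L_M)(M-m_n/2)\leq KM-n=o_p(n).
\]
These clusters therefore hold at most $(K-L_M)\,m_n/2=o_p(n)$ data points.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:fn}]
Regularity and infinite support imply that $\nu_m>0$ for all $m\geq m_0$. Fix an integer $b\geq m_0$ with $\gamma/b<\delta$, and let $n\geq b^2$. Every integer $s\geq b^2$ is a sum of $\lfloor s/b\rfloor$ terms, each equal to $b$ or $b+1$.

Given $m\in\N$, let $k=\lceil n/m\rceil$ and $y=\lfloor(n-b^2)/k\rfloor\leq m$. If $y\geq m_0$, then $\nu_y\geq\nu_m/D$. In this case, we take $k$ clusters of size $y$ and divide the remaining $n-ky\in[b^2,b^2+k)$ data points into clusters of sizes $b$ and $b+1$. If $y<m_0$, then $n<b^2+kb$, and we divide all $n$ data points into clusters of sizes $b$ and $b+1$.

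In both cases, we obtain $k'\leq(1+1/b)k+b$ clusters, with at most three distinct sizes. By equation~\ref{eq:allelic},
\[
f(n)\geq c\,\nu_m\,q^{k'}(k')^{-C}\geq c_\delta\,\nu_m\,e^{-(\gamma+\delta)n/m},
\]
where the constants do not depend on $m$. Maximizing over $m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:mt}]
If $m'>m$ and $\nu_{m'}>0$, then $\nu_{m'}e^{-t/m'}>\nu_me^{-t/m}$ for all large $t$. Hence $m(t)\to\infty$. Suppose that $x=m(t)\geq\epsilon t$ along a sequence $t\to\infty$. By the definition of $m(t)$, we have $\nu_m\leq\nu_x\,e^{x/(\epsilon m)}$ for all $m$. By regularity, $x\nu_x/2\leq D\,G(x/2)$ for large $x$. Therefore, for every $y\in[1,x/2]$,
\[
G(y)\leq G(x/2)+\frac x2\,\nu_x\,e^{x/(\epsilon y)}\leq(1+D)\,e^{x/(\epsilon y)}\,G(x/2).
\]
This contradicts equation~\ref{eq:steep} at the point $x/2$ when $A>2/\epsilon+\log(1+D)$.
\end{proof}

\section{Proofs for Other Priors on the Number of Clusters}

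In this appendix, we prove theorem~\ref{thm:general}.

\begin{proof}[Proof of theorem~\ref{thm:general}(a)]
Lemmas~\ref{lem:upper} and~\ref{lem:pair} and equation~\ref{eq:pointwise} are conditional on $K$, so they hold for every $\clusters$. Suppose that $\E[K^v]=\infty$. Since $\Gamma(kr+v)/\Gamma(kr)\sim(kr)^v$, Fatou's lemma and equation~\ref{eq:pointwise} give $n^{v+1}f(n)\to\infty$. Hence $P_n(K=k)\to0$ for each $k$, and lemma~\ref{lem:pair} gives the microclustering property.

Suppose instead that $\E[K^v]<\infty$, so that $\E[Y^v]<\infty$. Lemma~\ref{lem:upper} gives $P(N\geq t,K>k)\leq Ct^{-v}\,\E[Y^v;K>k]$, while equation~\ref{eq:pointwise} gives $P(N\geq t)\geq ct^{-v}$ for large $t$. Thus $P(K>k\g N\geq t)\leq1/2$ for some fixed $k$ and all large $t$, and equation~\ref{eq:weak} fails.
\end{proof}

For part (b), we keep the notation of appendix~\ref{app:nbd}. Let $T$ be the number of clusters at the table of the first cluster. Then
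\[
P(T=l\g K=k)=\frac{(k-1)!}{(k-l)!}\,\frac{\alpha\,(\alpha)_{k-l}}{(\alpha)_k},
\]
which lies between $c/k$ and $C/k$ for $1\leq l\leq k/2$. Consequently,
\begin{equation}
k\,P(T\leq t\g K=k)\leq Ct\quad\textrm{for all } t>0 .
\label{eq:smalltables}
\end{equation}
Given $T=l$, the sizes of the other $k-l$ clusters are independent of $N_1$ and are distributed as in the model with $K=k-l$.

\begin{lemma}
\label{lem:local}
Under the assumptions of theorem~\ref{thm:general}(b), there are $c>0$ and $A_0\geq1$ such that
\[
n\,P(N=n\g K=k)\geq c\,P(A_0n/k\leq X\leq n)\quad\textrm{whenever } k\leq n/A_0 .
\]
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:general}(b)]
Let $Q_A(x)$ be the numerator in equation~\ref{eq:general}. If $N=n$ and $M\geq\epsilon n$, then a largest cluster sits at a table with at most $1/\epsilon$ clusters. By equation~\ref{eq:smalltables}, the expected number of tables of this size is at most $C/\epsilon$. The argument for equation~\ref{eq:onelabel} gives $P(N=n,M\geq\epsilon n)\leq C\,h(\epsilon n)/\epsilon$. Let $\epsilon<1/A_0$ and $x=\lceil\epsilon n\rceil$. For large $n$, lemma~\ref{lem:local} gives $nf(n)\geq c\,Q_{A_0/\epsilon}(x)$, and regularity gives $h(\epsilon n)\leq D\nu_x$. Hence
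\[
P_n(M\geq\epsilon n)\leq\frac{C_\epsilon\,x\,\nu_x}{Q_{A_0/\epsilon}(x)},
\]
which proves sufficiency.

For necessity, suppose that $Q_A(x)\leq Cx\nu_x$ along a sequence $x\to\infty$. Since $Q_A$ is nonincreasing in $A$, we may assume that $A$ is an integer with $\kappa_{4A}>0$. Let $\mathcal{E}=\{2Ax\leq N\leq4Ax\}$. Seating $4A$ clusters at one table with a label in $[x/2,x]$ gives
\begin{equation}
P(\mathcal{E},M\geq x/2)\geq c\,x\,\nu_x .
\label{eq:giant}
\end{equation}
Now let $k\leq x$ and $I=[Ax/k,x]$. On $\mathcal{E}\cap\{K=k,M\leq x\}$, the clusters with sizes in $I$ hold at least $Ax$ data points, and a cluster of size $y$ sits at a table with at most $4Ax/y$ clusters. By Markov's inequality and equation~\ref{eq:smalltables},
\[
P(\mathcal{E},M\leq x\g K=k)\leq\frac{1}{Ax}\sum_{y\in I}y\,\nu_y\,k\,P(T\leq4Ax/y\g K=k)\leq C\,P(X\in I).
\]
For the remaining values of $K$, the regularity of $\clusters$ gives
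\[
P(x<K\leq4Ax)\leq C\,P(x/2\leq K\leq x)\leq\frac{C\,Q_A(x)}{P(2A\leq X\leq x)},
\]
and the last denominator is bounded away from zero for large $x$. Therefore $P(\mathcal{E},M\leq x)\leq C\,Q_A(x)\leq Cx\nu_x$. Together with equation~\ref{eq:giant}, this gives $P(M\geq N/(8A)\g\mathcal{E})\geq c$ along the sequence. Because $P(\,\cdot\g\mathcal{E})$ is a mixture of the $P_n$ with $n\geq2Ax$, the microclustering property fails.

Finally, let $\nu_m\propto m^{-1-\beta}$ and $A\geq1$. Then $P(Ax/k\leq X\leq x)$ is at most $C(k/x)^\beta$ for all $k\leq x$, and at least $c(k/x)^\beta$ for $2A\leq k\leq x$. The ratio in equation~\ref{eq:general} thus lies between $c\,\E[K^\beta;2A\leq K\leq x]$ and $C\,\E[K^\beta]$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:local}]
Consider the first $j$ terms of an infinite sample from $\sizes$. Let $S_j$ be their sum, and let $V_j$ be the number of terms equal to $m_0$ or $m_0+1$. Let $\bar S_j$ be the sum after each term equal to $m_0$ is raised to $m_0+1$. Since $\E[\log X]<\infty$, the mean of $\sizes$ is almost surely finite~\cite{feigin89}. Also, $\mu_{m_0}>0$ almost surely. By the law of large numbers, there is $\theta\in(0,1)$ such that
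\[
P(V_j\geq\theta j,\ \bar S_j\leq j/\theta)\geq1/2\quad\textrm{for all large } j.
\]
By the identity in equation~\ref{eq:allelic}, given $V_j$ and $\bar S_j$, the difference $\bar S_j-S_j$ has the $\textrm{BetaBin}(V_j,\alpha\nu_{m_0},\alpha\nu_{m_0+1})$ distribution. This distribution gives mass at least $c/V_j$ to each integer in $[V_j/4,3V_j/4]$. If $l\leq V_j/4$, then that interval contains at least $V_j/(4l)$ members of each residue class modulo $l$. Hence, for large $j$,
\begin{equation}
P(S_j\leq j/\theta,\ S_j\equiv n \bmod l)\geq c/l\quad\textrm{for all } l\leq\theta j/4 .
\label{eq:residue}
\end{equation}

We now take $A_0$ sufficiently large. The lemma is trivial for $k<A_0$, so let $A_0\leq k\leq n/A_0$. Let $l\leq L=\lfloor\theta k/8\rfloor$ and $j=k-l\geq k/2$. On the event in equation~\ref{eq:residue}, we have $S_j\leq n/2$, so $y=(n-S_j)/l$ is an integer with $m_0\leq n/(2l)\leq y\leq n/l$. By regularity, $\nu_y\geq h(n/l)/D$. Giving the first table this label yields
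\[
P(N=n,\ T=l,\ lN_1\geq n/2\g K=k)\geq\frac{c}{kl}\,h(n/l).
\]
When $N=n$, at most two tables hold $n/2$ or more data points. Counting these tables and using the exchangeability of the clusters, we obtain
\[
2\,P(N=n\g K=k)\geq\sum_{l=1}^{L}\frac kl\cdot\frac{c}{kl}\,h(n/l)\geq\frac{c}{2n}\int_{n/L}^nh(x)\,\mathrm{d}x\geq\frac{c}{2n}\,P(n/L+1\leq X\leq n).
\]
The last two inequalities use the monotonicity of $h$ and the bound $h(x)\geq\nu_{\lceil x\rceil}$. Since $n/L+1\leq A_0n/k$ for large $A_0$, the lemma follows.
\end{proof}

\end{document}
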